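\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Unavoidable discrete sets in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every half-space of $\C^n$, $n\ge2$, contains a closed discrete set which meets the image of every nondegenerate holomorphic map $\C^n\to\C^n$. This answers in the negative a question of Rosay and Rudin from 1988, who asked whether a discrete subset of $\C^2$ on which $|z_1|>1$ must be tame. We also find the critical growth. If $z_1$ is confined to a sector of opening $\pi/\kappa$, then all discrete sets of order less than $\kappa$ are tame, while unavoidable sets exist as soon as the order may exceed $\kappa$. As a consequence, we determine the convex domains which contain a non-tame discrete set. The proof combines a Schwarz inequality for a random separated set, based on Taylor truncation, a parameter count and the Remez inequality, with a Phragm\'en--Lindel\"of theorem for the Jacobian.
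\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $n\ge2$. Throughout, a \emph{discrete} set is a subset of $\C^n$ with no accumulation point in $\C^n$. An infinite discrete set is \emph{tame} if a holomorphic automorphism of $\C^n$ maps it onto $\N\times\{0\}^{n-1}$. A holomorphic map $F:\C^n\to\C^n$ is \emph{nondegenerate} if its Jacobian determinant $JF$ is not identically zero, and a set is \emph{unavoidable} if it meets the image of every nondegenerate map. An unavoidable discrete set is infinite and not tame, because the map $(z_1,e^{z_2},z_3,\dots,z_n)$ misses the first coordinate axis.

These notions are due to Rosay and Rudin \cite{RR}, who discovered that unavoidable discrete sets exist \cite[Theorem 4.5]{RR}. Gruman \cite{Gruman} gave explicit examples. Winkelmann \cite{W1} extended the construction to Stein manifolds and obtained measure hyperbolic complements, and Du \cite{Du} recently arranged that the set is always met at a regular point of the map. In the other direction, a discrete set is tame if it projects properly onto a hyperplane \cite[Section 3]{RR}, if it is a lattice \cite{BL,Buzzard}, or if it grows slowly enough \cite{W2}.

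The unavoidable sets of Rosay and Rudin lie densely on a sequence of spheres, and the proof traps the image of a ball inside one of these spheres. This mechanism breaks down once a cylinder is cut out of the set, since the image may then escape along the cylinder. Among the open questions at the end of \cite{RR} is the following one.

\begin{quote}
\emph{If $E\subset\C^2$ is discrete and $|z_1|>1$ for every $(z_1,z_2)\in E$, must $E$ be tame?}
\end{quote}

To our knowledge, this question has remained open. The known results on complements of large sets point towards flexibility. For instance, the complement of a closed convex set containing no real line is an Oka manifold \cite{FW}, and so are the complements of certain convex tubes \cite{DGWX}.

\subsection{}
We show that the answer is negative, even when $z_1$ is confined to an arbitrarily thin sector. Write $z=(z_1,z')\in\C\times\C^{n-1}$ and $N_E(R)=\#\{p\in E:|p|\le R\}$. For $\kappa>\frac12$, let
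\[
S_\kappa=\Big\{w\in\C\setminus\{0\}:|\arg w|<\frac{\pi}{2\kappa}\Big\}.
\]

\begin{theorem}[Sector version]\label{thm:sector}
Let $n\ge2$ and $\sigma>\kappa>\frac12$. There exist an unavoidable discrete set $E\subset S_\kappa\times\C^{n-1}$ and a constant $c>0$ such that $N_E(R)\le\exp(R^\sigma)$ for all large $R$, and
\[
|p-\tilde p|\ge \frac{c\,\exp(-|p_1|^\sigma)}{\log^2(e+|p|)}\qquad\text{for all distinct }p,\tilde p\in E.
\]
\end{theorem}

Taking $\kappa=1$ and translating, we obtain an unavoidable discrete set in the half-space $\{\re z_1>1\}$. In particular, \emph{there is a non-tame discrete subset of $\C^2$ on which $|z_1|>1$}. Over each bounded set of values of $z_1$, its separation deteriorates only logarithmically.

The rapid growth in the direction of $z_1$ is necessary, and the threshold $\kappa$ is optimal.

\begin{theorem}\label{thm:tame}
Let $n\ge2$, $\kappa>\frac12$ and $0<\alpha<\kappa$. Every infinite discrete set $E\subset S_\kappa\times\C^{n-1}$ with $N_E(R)\le\exp(R^\alpha)$ for all large $R$ is tame.
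\end{theorem}

We do not decide what happens at order exactly $\kappa$. Nor do we determine the slowest possible growth of a non-tame set in the whole region $\{|z_1|>1\}$, where Theorem~\ref{thm:sector} gives $\exp(R^{1/2+\varepsilon})$.

\subsection{}
Theorem~\ref{thm:sector} is a special case of a statement about more general domains. Call $U\subset\C$ a \emph{tract} if it is a domain whose boundary in the Riemann sphere is a Jordan curve through $\infty$. Sectors and half-strips are examples. By Carath\'eodory's theorem, there is a conformal map $\chi$ from $U$ onto the right half-plane which extends to a homeomorphism of the closures with $\chi(\infty)=\infty$. Thus $\chi$ is bounded on bounded sets, and $\re\chi$ tends to zero at every finite boundary point.

\begin{theorem}[Tract version]\label{thm:main}
Let $n\ge2$, let $U$ be a tract and let $q>1$. Let $\delta_0:\C\to(0,1]$ be a $1$-Lipschitz function with $\delta_0\le\exp(-|\chi|^q)$ on $U$. Then there is an unavoidable discrete set $E\subset U\times\C^{n-1}$ such that
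\[
|p-\tilde p|\ge\frac{\delta_0(p_1)}{4\log^2(e+|p|)}\qquad\text{for all distinct }p,\tilde p\in E.
\]
\end{theorem}

Such a function always exists: one may take the minimum of $1$ and $\inf_{y\in U}(e^{-|\chi(y)|^q}+|w-y|)$. For convex domains, this leads to a complete classification.

\begin{corollary}\label{cor:convex}
Let $\Omega\subseteq\C^n$, $n\ge 2$, be a convex domain. If $\Omega$ is complex affinely equivalent to $U\times\C^{n-1}$ with $U\subseteq\C$ unbounded, then it contains an unavoidable discrete set. Otherwise, every infinite discrete subset of $\C^n$ contained in $\Omega$ is tame.
\end{corollary}

\subsection{}
Our construction follows the method by which de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} obtained uniformly discrete sets for phase retrieval. They truncate Taylor series, use the Remez inequality to show that the sets which have to be hit are large, and hit all of them with random separated points, whose number is governed by the number of Taylor coefficients. They conclude by playing a fast decay against the loss incurred in propagating smallness.

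In Section~\ref{sec:schwarz}, we apply this scheme to images of balls in place of superlevel sets. We replace the VC-dimension bound of \cite{DGLT} by a count of rounded coefficient vectors. We also replace their deletion step by a local thinning, because our sets occupy a vanishing proportion of the region in which they lie. The outcome is a Schwarz inequality: a map which misses the random set has a very small Jacobian wherever $F_1$ is deep inside $U$. There is no information where $F_1\notin U$, and the inequality degenerates near the boundary of $F_1^{-1}(U)$, which can be very irregular. Section~\ref{sec:decay} shows that the decay nevertheless forces $JF\equiv0$. Here a second use of the Remez inequality reduces the problem to a generic complex line, on which conformal mapping is available. The results stated above are deduced in Section~\ref{sec:proof}.

We write $B_r$ for the open ball of radius $r$ about the origin of $\C^n$, $B=B_1$, and $|A|$ for the Lebesgue measure of $A$. The letters $c$ and $C$ denote positive constants which may change from line to line.

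\section{Discrete Schwarz inequality}\label{sec:schwarz}

The tract plays no role in this section, and all constants depend only on $n\ge2$. We fix a $1$-Lipschitz function $\delta_0:\C\to(0,1]$ and put
\[
\delta(z)=\frac{\delta_0(z_1)}{\log^2(e+|z|)},\qquad z\in\C^n.
\]
Then $0<\delta\le1$, and $\delta$ is $2$-Lipschitz.

\begin{proposition}[Discrete Schwarz inequality]\label{prop:schwarz}
There is a discrete set $E_0\subset\C^n$, with $|p-\tilde p|\ge\delta(p)/4$ for all distinct $p,\tilde p\in E_0$, such that every holomorphic map $F:B\to\C^n\setminus E_0$ satisfies
\[
|JF(0)|\le C\sup_{B}\,\delta_0\circ F_1 .
\]
\end{proposition}

We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}. Let $K\subset\R^{2n}$ be a convex body, let $\omega\subset K$ have measure $\lambda|K|>0$, and put $t=(1-\lambda)^{1/(2n)}$. Then every real polynomial $Q$ of degree at most $k$ satisfies $\sup_K|Q|\le T_k\big(\frac{1+t}{1-t}\big)\sup_\omega|Q|$, where $T_k$ is the Chebyshev polynomial. Since $T_k\big(\frac{1+t}{1-t}\big)\le\big(\frac{1+\sqrt t}{1-\sqrt t}\big)^k\le\big(\frac{4}{1-t}\big)^k$, it follows that
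\begin{align}
\sup_K|Q|&\le(8n/\lambda)^k\sup_\omega|Q|,\label{eq:remez1}\\
\sup_K|Q|&\le\exp\big(4k(1-\lambda)^{\frac1{4n}}\big)\sup_\omega|Q|\qquad\text{if }1-\lambda\le2^{-4n}.\label{eq:remez2}
\end{align}

The proof of Proposition~\ref{prop:schwarz} has two ingredients. The first is a random separated set which hits any given set about as reliably as a Poisson process does. It is a version of Mat\'ern's hard-core thinning.

\begin{lemma}[Random separated set]\label{lem:random}
There is a random discrete set $X\subset\C^n$ such that $|p-\tilde p|\ge\delta(p)/4$ for all distinct $p,\tilde p\in X$, and such that for every compact set $A$,
\[
\mathbb P[X\cap A=\emptyset]\le\exp\Big(-c\int_A\delta^{-2n}\Big).
\]
\end{lemma}

\begin{proof}
Partition $\C^n=\R^{2n}$ into the maximal half-open dyadic cubes $Q$ with $\diam Q\le\frac1{20}\inf_Q\delta$. The parent of $Q$ violates this condition and $\delta$ is $2$-Lipschitz, so
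\[
\delta(x)/44\le\diam Q\le\delta(x)/20\qquad\text{for }x\in Q.
\]
Call two distinct cubes \emph{neighbors} if they contain points $x$ and $y$, respectively, with $|x-y|<\frac14\max(\delta(x),\delta(y))$. In that case $\frac12\le\delta(x)/\delta(y)\le2$. Hence every cube has at most $\Delta$ neighbors, where $\Delta$ depends only on $n$.

For each $Q$, choose a uniformly distributed point $x_Q\in Q$ and toss a fair coin, all independently. Put $x_Q$ into $X$ if the coin of $Q$ shows heads and the coins of all its neighbors show tails. Then $X$ is discrete and has the required separation, and
\[
\mathbb P[x_Q\in X\cap A]\ge2^{-\Delta-1}\frac{|A\cap Q|}{|Q|}\ge2^{-\Delta-1}\int_{A\cap Q}\delta^{-2n}.
\]
Color the cubes with $\Delta^2+1$ colors, so that two cubes of the same color are not neighbors and have no common neighbor. Within one color, the events $\{x_Q\in X\cap A\}$ are independent. The claim follows by using the color which carries the largest part of $\int_A\delta^{-2n}$.
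\end{proof}

The second ingredient reduces an infinite-dimensional family of maps to finitely many sets. For integers $0\le s\le m$ with $m\ge1$, let $\F(s,m)$ be the family of holomorphic maps $F:B\to\C^n$ such that $e^m\le e^s+|F(0)|$ and
\[
|F|\le e^{3m},\qquad \delta_0\circ F_1\le e^{-s},\qquad |JF|\ge e^{-s}/m\qquad\text{on }B.
\]

\begin{lemma}[Parameter count]\label{lem:count}
For all sufficiently large $m$ and all $0\le s\le m$, there is a family $\A(s,m)$ of at most $\exp(Cm^{n+1})$ compact sets with the following properties. For every $F\in\F(s,m)$, the image $F(B)$ contains a member of $\A(s,m)$. Every $A\in\A(s,m)$ satisfies
\[
\int_A\delta^{-2n}\ge c\,m^{3n-2}.
\]
\end{lemma}

\begin{proof}
Let $F\in\F(s,m)$ and put $\eta=e^{-12nm}$. We first check that
\begin{equation}\label{eq:open}
x\in\overline B_{1/4},\quad|p-F(x)|\le\eta\quad\Longrightarrow\quad p\in F(B).
\end{equation}
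By Cauchy's estimates, the first and second derivatives of $F$ have norm at most $e^{4m}$ on $B_{1/2}$. Since $|JF|\ge e^{-2m}$, this gives $\|DF(x)^{-1}\|\le e^{4(n-1)m}e^{2m}\le e^{4nm}$. Let $\tau=e^{-(4n+5)m}$. On the ball $|y-x|\le\tau$, the map $y\mapsto y+DF(x)^{-1}(p-F(y))$ has Lipschitz constant at most $e^{4nm}e^{4m}\tau\le\frac12$, and it moves the center by at most $e^{4nm}\eta\le\tau/2$. It therefore has a fixed point, which proves \eqref{eq:open}.

Next, truncate the Taylor series of $F$ at degree $L=21nm$. The homogeneous part of degree $k$ is bounded by $e^{3m}|x|^k$, so the error on $B_{1/2}$ is at most $e^{3m}2^{-L}\le\eta/2$. At most $n(L+1)^n$ complex coefficients remain. By Cauchy's estimates on the polydisc of radius $n^{-1/2}$, they are bounded by $e^{3m}n^{L/2}\le e^{Cm}$. Rounding them to the lattice $\eta^2(\mathbb Z+i\mathbb Z)$ produces a polynomial map $P$ of degree at most $L$ with
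\[
|F-P|\le\eta\quad\text{on }B_{1/2}.
\]
As $F$ ranges over $\F(s,m)$, at most $\exp(Cm^{n+1})$ different maps $P$ arise. On $\overline B_{1/4}$ we have $\|DF-DP\|\le4\eta$, and hence $|JF-JP|\le C\eta e^{4(n-1)m}$. Consequently,
\begin{equation}\label{eq:P}
|JP|\ge\frac{e^{-s}}{2m},\qquad\delta_0\circ P_1\le2e^{-s}\qquad\text{on }\overline B_{1/4}.
\end{equation}

Define $K_P=\overline B_{1/4}$ if $s=m$, and $K_P=\{x\in\overline B_{1/4}:|P(x)|\ge e^{m/2}\}$ if $s<m$. Let $\A(s,m)$ consist of the sets $A=P(K_P)$. By \eqref{eq:open}, we have $A\subset F(B)$.

We claim that $|K_P|\ge c$. We may assume that $s<m$ and that $\vartheta=|K_P|/|B_{1/4}|\le2^{-4n}$. Then $|P(0)|\ge e^m-e^{m-1}-\eta\ge e^m/2$. Applying \eqref{eq:remez2} to the real polynomial $|P|^2$ and the set $\omega=\overline B_{1/4}\setminus K_P$, we find that
\[
\tfrac14e^{2m}\le\exp\big(8L\vartheta^{\frac1{4n}}\big)\,e^{m}.
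\]
Since $L=21nm$, this gives $\vartheta\ge c$, as claimed.

The Jacobian of $P$ does not vanish on $K_P$, so B\'ezout's theorem shows that each point has at most $L^n$ preimages in $K_P$. By the area formula and \eqref{eq:P},
\[
|A|\ge L^{-n}\int_{K_P}|JP|^2\ge c\,e^{-2s}m^{-n-2}.
\]
If $s<m$, then $\delta\le8e^{-s}m^{-2}$ on $A$, and so $\int_A\delta^{-2n}\ge c\,e^{(2n-2)s}m^{3n-2}$. If $s=m$, then $\delta\le2e^{-m}$ on $A$, and so $\int_A\delta^{-2n}\ge c\,e^{(2n-2)m}m^{-n-2}$. The required bound follows in both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schwarz}]
By Lemmas~\ref{lem:random} and~\ref{lem:count}, the probability that $X$ misses a member of some $\A(s,m)$ with $m\ge m_0$ is at most
\[
\sum_{m\ge m_0}(m+1)\exp\big(Cm^{n+1}-c\,m^{3n-2}\big).
\]
Since $3n-2>n+1$, we can fix $m_0$ so large that this sum is less than $1$ and that $\sum_{k\ge0}(3^km_0)^{-1/n}\le\frac12$. Thus there is a realization $E_0$ of $X$ such that
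\begin{equation}\label{eq:hit}
F(B)\cap E_0\ne\emptyset\qquad\text{whenever }F\in\F(s,m),\quad m\ge\max(s,m_0).
\end{equation}

Now let $F:B\to\C^n\setminus E_0$ be holomorphic, and let $s\ge0$ be the largest integer with $\delta_0\circ F_1\le e^{-s}$ on $B$. Put $M=(4e^{m_0})^ne^{m_0}$. It suffices to rule out the inequality
\[
|JF(0)|>2^{n(n+3)+1}Me^{-s}.
\]
Suppose that it holds. We will restrict $F$ to a smaller ball on which it contradicts \eqref{eq:hit}, using the classical rescaling arguments of Brody \cite{Brody} and Borel. After a slight dilation, we may assume that $F$ is holomorphic near $\overline B$.

Let $x_0$ maximize $(1-|x|)^n|JF(x)|$, and put $t=1-|x_0|$. For $|x-x_0|<t/2$ we have $|JF(x)|\le2^n|JF(x_0)|$. By the Schwarz lemma, $|JF(x)-JF(x_0)|\le\frac12|JF(x_0)|$ for $|x-x_0|\le2^{-n-3}t$. Since $t^n|JF(x_0)|\ge|JF(0)|$, the map $H(y)=F(x_0+2^{-n-3}ty)$ satisfies
\[
|JH|\ge Me^{-s}\quad\text{on }B.
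\]

Let $\mu(y)=\lfloor\log(e^s+|H(y)|)\rfloor\ge s$. There is a point $y_0\in\overline B_{1/4}$ with $\mu(y_0)\ge m_0$. This is clear if $s\ge m_0$. Otherwise $|JH(0)|\ge(4e^{m_0})^n$, and Cauchy's estimate gives $\max_{\overline B_{1/4}}|H|\ge e^{m_0}$.

Given $y_k$, put $m=\mu(y_k)$. If $|H|\le e^{3m}$ on the ball $|y-y_k|<m^{-1/n}$, we stop. Otherwise, we choose $y_{k+1}$ in this ball with $\mu(y_{k+1})\ge3m$. By the choice of $m_0$, all these balls lie in $B_{3/4}$. As $H$ is bounded there, the process stops at some $y_k$. The map $y\mapsto H(y_k+m^{-1/n}y)$ then belongs to $\F(s,m)$ with $m\ge\max(s,m_0)$, and it misses $E_0$. This contradicts \eqref{eq:hit}.
\end{proof}

In view of \eqref{eq:open}, a sufficiently fine deterministic net would also satisfy \eqref{eq:hit}, at the price of a mesh which decays like a power of $|z'|$. The parameter count is what makes the dependence on $z'$ logarithmic.

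\section{Decay bounds on the preimage of a tract}\label{sec:decay}

Let $U$ be a tract with conformal map $\chi$, and let $g$ be a nonconstant entire function on $\C^n$. Put
\[
T=g^{-1}(U),\qquad G=\chi\circ g\ \text{ on }T,\qquad\rho(x)=\dist(x,\C^n\setminus T).
\]
Since $g$ has dense range, $T$ is a nonempty proper open subset of $\C^n$. The function $G$ is holomorphic with positive real part. The constants in this section may depend on all the data.

\begin{proposition}[Phragm\'en--Lindel\"of theorem]\label{prop:PL}
Let $q>1$, and let $J$ be an entire function on $\C^n$ such that
\begin{equation}\label{eq:decay}
|J(x)|\le C\rho(x)^{-n}\exp\big(-c\,|G(x)|^q\big)\qquad\text{for all }x\in T.
\end{equation}
Then $J\equiv0$.
\end{proposition}

We will repeatedly use the following fact. If $f$ is holomorphic with positive real part on a ball or disc with center $x$, then
\begin{equation}\label{eq:harnack}
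|f|\ge\tfrac13|f(x)|\quad\text{on the concentric ball or disc of half the radius.}
\end{equation}
Indeed, with $a=f(x)$ we have $f=(a+\bar a\psi)/(1-\psi)$, where $|\psi|<1$ and $\psi(x)=0$, and the Schwarz lemma applies to $\psi$.

\subsection{Restriction to a generic line}
On a given complex line, $\rho$ may be much smaller than the distance to $\C^n\setminus T$ measured within that line. The next lemma shows that this happens only in few directions. Its proof is in the spirit of Sibony and Wong \cite{SW}. For $x\in T$ and a unit vector $\theta\in\C^n$, let
\[
\rho_\theta(x)=\sup\{r>0:x+\zeta\theta\in T\text{ for all }|\zeta|<r\}.
\]
This function is lower semicontinuous in $(x,\theta)$. We equip the unit sphere with its normalized measure $d\theta$.

\begin{lemma}\label{lem:directions}
For $x\in T$ and $\Lambda\ge1$, the set $\Theta=\{\theta:\rho_\theta(x)\ge\Lambda\rho(x)\}$ has measure at most $32n/\Lambda$.
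\end{lemma}

\begin{proof}
Suppose that $\Theta$ has measure $\lambda>0$, and put $r=\Lambda\rho(x)$ and $b=\re G(x)>0$. Near $x$, expand $G(x+y)=G(x)+\sum_{k\ge1}P_k(y)$ into homogeneous polynomials. For $\theta\in\Theta$, the function $\zeta\mapsto G(x+\zeta\theta)$ has positive real part on $|\zeta|<r$. Carath\'eodory's coefficient inequality therefore gives $|P_k(\theta)|\le2br^{-k}$.

The same bound holds on the cone $\{t\theta:0\le t\le1,\ \theta\in\Theta\}$, which has measure $\lambda|B|$. Applying \eqref{eq:remez1} to the real parts of the unimodular multiples of $P_k$, we obtain
\[
|P_k(y)|\le2b\Big(\frac{8n|y|}{\lambda r}\Big)^k,\qquad y\in\C^n.
\]
On the ball $|y|<\lambda r/(32n)$, the series thus converges to a holomorphic function $\widetilde G$ with $|\widetilde G-G(x)|\le\frac23b$, and so $\re\widetilde G>0$. By the identity theorem, $g(x+y)=\chi^{-1}(\widetilde G(y))\in U$ on this ball. Hence $\rho(x)\ge\lambda\Lambda\rho(x)/(32n)$.
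\end{proof}

\subsection{The one-dimensional case}
The second lemma is a version of Proposition~\ref{prop:PL} in one variable, with arbitrary polynomial losses.

\begin{lemma}\label{lem:plane}
Let $g$ and $J$ be entire functions on $\C$, with $g$ nonconstant. Let $D$ be a component of $g^{-1}(U)$, and put $d(z)=\dist(z,\partial D)$. Suppose that for some $q>1$ and $a>0$,
\[
|J(z)|\le C\,d(z)^{-a}(1+|z|)^{a}\exp\big(-c\,|\chi(g(z))|^q\big)\qquad\text{for all }z\in D.
\]
Then $J\equiv0$.
\end{lemma}

\begin{proof}
The domain $D$ is simply connected. Indeed, if $\gamma\subset D$ is a Jordan curve, then $g\circ\gamma$ does not wind around any point outside the simply connected domain $U$. By the argument principle, $g$ maps the interior of $\gamma$ into $U$. Also $D\neq\C$, since $g$ has dense range. Let $\varphi:\D\to D$ be a conformal map from the unit disc. Koebe's theorems give
\[
d(\varphi(\zeta))\ge c(1-|\zeta|)^2,\qquad|\varphi(\zeta)|\le C(1-|\zeta|)^{-2}.
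\]

Suppose that $J\not\equiv0$. Then $u=\log|J\circ\varphi|$ is subharmonic and not identically $-\infty$, the function $v=\re(\chi\circ g\circ\varphi)$ is positive and harmonic, and
\[
u(\zeta)+c\,v(\zeta)^q\le C\log\frac{e}{1-|\zeta|}.
\]
The mean of $u$ over the circle $|\zeta|=r$ is nondecreasing in $r$, so it is bounded below for $r\ge\frac12$. Therefore
\[
\int_0^{2\pi}v(re^{it})^q\,dt\le C\log\frac e{1-r},\qquad \tfrac12\le r<1.
\]
By Harnack's inequality, $v\ge v(\zeta)/3$ within distance $(1-|\zeta|)/2$ of $\zeta$. It follows that $(1-|\zeta|)v(\zeta)^q\le C\log\frac e{1-|\zeta|}$. Fixing $\beta\in(1/q,1)$, we conclude that
\begin{equation}\label{eq:vgrowth}
v(\zeta)\le C(1-|\zeta|)^{-\beta},\qquad\zeta\in\D.
\end{equation}

Write $v$ as the Poisson integral of a positive measure $\nu\neq0$ on $\partial\D$. If $I(\xi,h)$ denotes the arc with center $\xi$ and length $h\le\frac12$, then
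\begin{equation}\label{eq:poisson}
\nu(I(\xi,h))\le Ch\,v\big((1-h)\xi\big).
\end{equation}
By \eqref{eq:vgrowth}, this is at most $Ch^{1-\beta}$. Hence $\nu$ has finite logarithmic energy, and it vanishes on sets of logarithmic capacity zero.

Beurling's theorem \cite{Beurling}, \cite[Theorem 9.19]{Pommerenke} states that a conformal map of $\D$ into $\C$ has a finite radial limit at every point of $\partial\D$ outside a set of logarithmic capacity zero. So for $\nu$-almost every $\xi$, the points $\varphi(r\xi)$ converge as $r\to1$ to a finite point of $\partial D$. The function $g$ maps this point to $\partial U$, and hence $v(r\xi)\to0$. By \eqref{eq:poisson}, we obtain $\nu(I(\xi,h))/h\to0$ as $h\to0$ for $\nu$-almost every $\xi$. However, by the differentiation theorem for measures, the set on which the symmetric derivative of $\nu$ vanishes is $\nu$-null. This contradicts $\nu\ne0$.
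\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PL}]
Suppose that $J\not\equiv0$. By Lemma~\ref{lem:directions}, we have $\int(\rho_\theta(x)/\rho(x))^{1/2}d\theta\le1+32n$ for every $x\in T$. Raising \eqref{eq:decay} to the power $\frac1{2n}$ and integrating, we obtain
\[
\int\!\!\int_T|J(x)|^{\frac1{2n}}\,e^{c|G(x)|^q}\,\frac{\rho_\theta(x)^{1/2}}{(1+|x|)^{2n+1}}\,dx\,d\theta<\infty .
\]
Choose $\theta$ such that the inner integral is finite and the derivative of $g$ in the direction $\theta$ is not identically zero. By Fubini's theorem, there is a complex line parallel to $\theta$ on which the integrand is integrable with respect to area, $g$ is nonconstant, and $J$ is not identically zero.

Identify this line isometrically with $\C$, and keep the letters $g$, $G$ and $J$ for the restrictions. Let $D$ be a component of $g^{-1}(U)$ in the line. On $D$, the function $\rho_\theta$ equals $d(z)=\dist(z,\partial D)$, and therefore
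\[
\int_D|J(z)|^{\frac1{2n}}\,e^{c|G(z)|^q}\,\frac{d(z)^{1/2}}{(1+|z|)^{2n+1}}\,dA(z)<\infty .
\]
Fix $z\in D$, and note that $d(z)\le C(1+|z|)$. For $|w-z|<d(z)/2$ we have $d(w)\ge d(z)/2$ and $1+|w|\le C(1+|z|)$, while $|G(w)|\ge|G(z)|/3$ by \eqref{eq:harnack}. The sub-mean value inequality for $|J|^{1/(2n)}$ on this disc yields
\[
|J(z)|^{\frac1{2n}}\le C\,d(z)^{-5/2}(1+|z|)^{2n+1}e^{-c|G(z)|^q}.
\]
As $d(z)\le C(1+|z|)$, the hypothesis of Lemma~\ref{lem:plane} holds with $a=2n(2n+1)$. Thus $J$ vanishes on the line, a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We obtain the unavoidable set by discarding all points of $E_0$ which do not lie over $U$. A map which misses the remaining points still obeys the Schwarz inequality on every ball in $F_1^{-1}(U)$, and Proposition~\ref{prop:PL} needs nothing more.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
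Let $E_0$ be given by Proposition~\ref{prop:schwarz}, and set $E=E_0\cap(U\times\C^{n-1})$. This set is discrete and has the required separation. Suppose that a nondegenerate map $F:\C^n\to\C^n$ misses $E$. Then $g=F_1$ is nonconstant, and we define $T$, $G$ and $\rho$ as in Section~\ref{sec:decay}.

For $x\in T$, consider the map $y\mapsto F(x+\frac12\rho(x)y)$ on $B$. Its first component takes values in $U$, so it misses all of $E_0$. By \eqref{eq:harnack}, we have $\delta_0\circ g\le\exp(-|G|^q)\le\exp(-3^{-q}|G(x)|^q)$ on the ball with center $x$ and radius $\frac12\rho(x)$. Proposition~\ref{prop:schwarz} gives
\[
\big(\tfrac12\rho(x)\big)^n|JF(x)|\le C\exp\big(-3^{-q}|G(x)|^q\big).
\]
By Proposition~\ref{prop:PL}, it follows that $JF\equiv0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Choose $q>1$ with $\kappa q<\sigma$. Apply Theorem~\ref{thm:main} with $U=S_\kappa$, $\chi(w)=w^\kappa$ and $\delta_0(w)=c\exp(-(1+|w|)^{\kappa q})$, where $c\in(0,1]$ is so small that $\delta_0$ is $1$-Lipschitz. Since $\kappa q<\sigma$, the separation estimate follows. Comparing volumes gives
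\[
N_E(R)\le CR^{2n}(\log R)^{4n}\exp\big(2n(1+R)^{\kappa q}\big)\le\exp(R^\sigma)
\]
for all large $R$.
\end{proof}

For the results on tameness, we use a criterion of Rosay and Rudin \cite[Section 3]{RR}:
\begin{equation}\label{eq:criterion}
\text{\emph{an infinite discrete set $E$ is tame if $|p'|\to\infty$ as $p\to\infty$ in $E$.}}
\end{equation}
We recall the argument. The projection $p\mapsto p'$ has discrete image and finite fibers on $E$. By interpolation, a shear $(z_1+f(z'),z')$ makes the first coordinates of the points distinct and divergent. A second shear $(z_1,z'+k(z_1))$ then moves the $j$-th point to one with $z'=(j,0,\dots,0)$. A third shear makes all first coordinates zero, and it remains to swap $z_1$ and $z_2$.

We also use Arakelian's theorem \cite[Chapter IV]{Gaier}, which implies that a function continuous on a closed sector and holomorphic in its interior is a uniform limit of entire functions. For $0<\beta<\kappa$, approximating $w^\beta$ gives an entire function $h$ with
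\begin{equation}\label{eq:h}
\re h(w)\ge c|w|^\beta-1\qquad\text{for }w\in S_\kappa.
\end{equation}
The use of Arakelian's theorem to prove tameness goes back to Buzzard and Lu \cite{BL}, and the choice of a generic parameter below is similar to that in \cite{W2}.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Fix $\beta\in(\alpha,\kappa)$ and let $h$ satisfy \eqref{eq:h}. For $p\in E$ with $|p'|\le2$, put $r_p=(1+|p_1|)e^{-\re h(p_1)}$. Since $\beta>\alpha$, the growth condition gives $\sum_p r_p^{2n-2}<\infty$. By the Borel--Cantelli lemma, there is a point $b\in\C^{n-1}$ with $|b|<1$ such that $|p'-b|\ge r_p$ for all but finitely many of these $p$. Consider the automorphism
\[
\Phi(z)=\big(z_1,\,(z'-b)e^{h(z_1)}\big).
\]
For all but finitely many $p\in E$ with $|p'|\le2$, we have $|\Phi(p)'|\ge1+|p_1|\ge|p|-1$. For $p\in E$ with $|p'|>2$, we have $|\Phi(p)'|\ge\frac12|p'|\exp(c|p_1|^\beta-1)$. Hence $\Phi(E)$ is tame by \eqref{eq:criterion}, and so is $E$.
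\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
An unbounded convex domain in $\C$ contains a half-strip, so the first assertion follows from Theorem~\ref{thm:main}. For the second, let $E\subset\Omega$ be infinite and discrete, and consider the complex linear functionals whose real parts are bounded below on $\Omega$.

Suppose first that they are all multiples of a single functional, which we may take to be $z_1$. Since $\Omega$ is an intersection of open half-spaces, it has the form $U\times\C^{n-1}$. By assumption $U$ is bounded, and \eqref{eq:criterion} applies to $E$.

Otherwise, two of these functionals are linearly independent, and in suitable affine coordinates $\Omega\subset\{\re z_1>0,\ \re z_2>1\}$. Take $h$ as in \eqref{eq:h} with $\kappa=1$ and $\beta=\frac12$. On $\Omega$ we have $|z_2|>1$ and $|z_2e^{h(z_1)}|\ge|z_2|\exp(c|z_1|^{1/2}-1)$. Therefore the image of $E$ under the automorphism $(z_1,z_2e^{h(z_1)},z_3,\dots,z_n)$ is tame by \eqref{eq:criterion}.
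\end{proof}

\section*{Usage of Large Language Models}

This paper was written by a large language model. Its proofs have not been formalized.

\end{document}
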